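\documentclass[10pt,twoside]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\setlist[enumerate]{label=(\arabic*),leftmargin=2.2em}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\begin{center}
{\Large\bfseries On Closed Six-Manifolds Admitting Singular Riemannian Foliations\\[2pt]
with Almost Non-Negatively Curved Leaf Space of Dimension Three\par}
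\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip
\noindent\textbf{Abstract}\quad
Liu proved that a closed simply connected positively curved 6-manifold with an isometric action of $SU(2)$ or $SO(3)$ has Euler characteristic $2$, $4$ or $6$. We weaken both the symmetry and the curvature hypothesis. The action is replaced by any singular Riemannian foliation of codimension three with closed leaves, and we only assume that the leaf space has almost non-negative curvature, with a universal constant. We show that the manifold is rationally elliptic, with Euler characteristic $0$, $2$, $4$, $6$ or $8$, and that $8$ is excluded if the leaf space is positively curved. Both lists are sharp, and the statement fails in every higher dimension.

\smallskip
\noindent\textbf{MR(2010) Subject Classification}\quad 53C20, 53C12, 53C23, 55P62

\section{Introduction}

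Few topological restrictions on simply connected manifolds of positive or non-negative sectional curvature are known. The Bott conjecture predicts that such a manifold $M$, if closed, is rationally elliptic, which means that $\pi_*(M)\otimes\Q$ has finite dimension. Grove has proposed that almost non-negative curvature should suffice. Most of the evidence comes from manifolds with symmetry. For instance, ellipticity holds in cohomogeneity one \cite{GH87}, and in cohomogeneity two under almost non-negative curvature \cite{GWY19}.

In low dimensions much more can be said. A positively curved simply connected 4-manifold with circle symmetry has $\chi\le3$ by Hsiang and Kleiner \cite{HK89}, and Grove and Wilking \cite{GW14} classified the actions. This theory has been extended in two directions. Galaz-Garc\'ia and Radeschi \cite{GR15} replaced the action by a singular Riemannian foliation, and Harvey and Searle \cite{HS20} allowed almost non-negative curvature. Simas \cite{Sim16} studied non-negatively curved 5-manifolds with non-abelian symmetry, and Escher and Searle \cite{ES} treated non-negatively curved 6-manifolds with $T^3$-symmetry.

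Our starting point is the theorem of Liu \cite{Liu}: if $SU(2)$ or $SO(3)$ acts effectively and isometrically on a closed simply connected 6-manifold of positive sectional curvature, then $\chi(M)=2,4$ or $6$. Apart from one linear action on $S^6$, these actions have cohomogeneity three. Gao and Liu \cite{GL26} restricted their orbit structure further and proved that $M$ is rationally elliptic. For this they used the theorem of Khalili Samani and Radeschi \cite{KR25} on positively curved manifolds of cohomogeneity three whose orbit space has no boundary. Ellipticity is also known for infinitesimally polar actions of cohomogeneity three in non-negative curvature \cite{KR23}.

In this paper we show that in dimension six the group is not needed, and that only the curvature of the quotient matters. Our main result is the following.

\begin{theorem}\label{thm:main}
There is a universal constant $\eps>0$ with the following property. Let $M$ be a closed simply connected Riemannian 6-manifold, and let $\F$ be a singular Riemannian foliation of $M$ of codimension three with closed leaves. Suppose that the leaf space $X=M/\F$ has curvature at least $-\eps/\diam(X)^2$. Then:
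\begin{enumerate}
\item $M$ is rationally elliptic and $\chi(M)\in\{0,2,4,6,8\}$.
\item If $X$ has positive curvature, then $\chi(M)\in\{0,2,4,6\}$.
\item If $X$ has positive curvature, the principal leaves have finite fundamental group, and some leaf is singular, then $\chi(M)\in\{2,4,6\}$.
\end{enumerate}
\end{theorem}

The hypothesis holds whenever $\sec_M\cdot\diam(M)^2\ge-\eps$, and $X$ is positively curved whenever $M$ is. Nothing is assumed about the topology or the geometry of the leaves in (1) and (2). All the values listed occur. In (2) they even occur with $\sec_M>0$, the value $0$ being given by the recent metric of Li and Petersen \cite{LP26} on $S^3\times S^3$. The theorem is false in dimensions at least seven, and also in codimension one or two, see Example~\ref{ex:limits}.

For the groups considered by Liu we obtain:

\begin{theorem}\label{thm:actions}
Let $G=SU(2)$ or $SO(3)$ act isometrically with finite principal isotropy on a closed simply connected Riemannian 6-manifold $M$. Suppose that $M/G$ has curvature at least $-\eps/\diam(M/G)^2$.
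\begin{enumerate}
\item $M$ is rationally elliptic and $\chi(M)\in\{0,2,4,6,8\}$.
\item If $M/G$ has no boundary, then there are $a\le4$ singular orbits, each of them is a 2-sphere, and $\chi(M)=2a$.
\item If $M/G$ has positive curvature, then $\chi(M)\le6$, and $\chi(M)=0$ exactly when all isotropy groups are finite.
\end{enumerate}
\end{theorem}

If $\sec_M>0$, Berger's theorem on zeros of Killing fields provides a singular orbit. So Theorem~\ref{thm:actions} contains the Euler characteristic theorem of \cite{Liu} and the ellipticity theorem of \cite{GL26} for all their actions of cohomogeneity three. Theorem~\ref{thm:main}, applied to products with $S^2$, also contains the Euler characteristic bounds of \cite{HK89} and \cite{HS20}.

Our conclusions concern the rational homotopy type. We do not obtain a diffeomorphism classification. In particular we do not decide which of the candidate actions in \cite{GL26}, such as those on $S^2\times S^4$, preserve a metric of positive sectional curvature.

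The earlier proofs rest on totally geodesic fixed point sets, on the soul theorem, and on a description of the exceptional orbits. The first tool is missing for foliations, and the other two are missing in almost non-negative curvature. Instead we show that the exceptional leaves are invisible in rational cohomology, except where they reach the boundary of $X$. We control these end points by the double branched covers of \cite{GW14}, and we bound $b_2(M)$ by a spectral sequence. When $b_2(M)\ge2$ we cut $M$ into two pieces which are disk bundles only in cohomology. This is enough to run an argument of Grove and Halperin \cite{GH87}.

Section 2 collects the tools from the theory of foliations, Alexandrov geometry and rational homotopy. Section 3 determines the leaves and the boundary of $X$. Section 4 contains the proofs of Theorems~\ref{thm:main} and \ref{thm:actions}, and Section 5 gives examples.

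\section{Preliminaries}

Homology and cohomology have rational coefficients unless we say otherwise.

A singular Riemannian foliation is a partition of $M$ into connected submanifolds, called leaves, with two properties. The smooth vector fields tangent to the leaves span their tangent spaces, and a geodesic orthogonal to one leaf is orthogonal to every leaf it meets. The orbits of a compact connected group of isometries are the basic example. We assume that the leaves are closed, that $\dim M=6$, and that the largest leaves have dimension three. Leaves of smaller dimension are called singular. We write $\pi:M\to X$ for the projection to the leaf space and $L_x=\pi^{-1}(x)$. The space $X$ is a 3-dimensional Alexandrov space, and it inherits any lower bound on $\sec_M$.

We recall the slice theorem \cite{MR19}. A normal space $V$ of $L_x$ carries an infinitesimal foliation $\F_x$ of codimension three, with $\{0\}$ as a leaf. A tubular neighborhood of $L_x$ is a bundle with fiber $(V,\F_x)$, whose structure group consists of linear isometries permuting the leaves of $\F_x$. The group $\pi_1(L_x)$ acts on $V/\F_x$ through a finite holonomy group $\Gamma_x$, and the quotient is the tangent cone of $X$ at $x$. Each leaf near $L_x$ is a bundle over a finite cover of $L_x$, with fiber a leaf of $\F_x$. The 3-dimensional leaves with trivial holonomy are the principal leaves. They are all diffeomorphic to one manifold $L$.

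For real numbers $a,b\ge1$, let $\Sigma(a,b)$ be the 2-sphere with the metric
\[
dt^2+\frac{\sin^2t\cos^2t}{a^2\cos^2t+b^2\sin^2t}\,d\theta^2,\qquad t\in[0,\pi/2],\quad\theta\in\R/2\pi\Z.
\]
Thus $\Sigma(1,1)=S^2(1/2)$, and the identity map $\Sigma(1,1)\to\Sigma(a,b)$ is 1-Lipschitz. For coprime integers $p,q\ge1$, the quotient of $S^3$ by the circle action with weights $p,q$ is $\Sigma(p,q)$.

Singular Riemannian foliations of round spheres with leaves of dimension at most three are homogeneous \cite{Rad12}. So $\F_x$ is given by a representation of cohomogeneity three with orbits of dimension at most three. At a singular leaf, after removing a trivial summand, it is orbit equivalent to one of the following, compare \cite{Str94}.
\begin{itemize}[leftmargin=2em]
\item \emph{Face point of multiplicity $m\in\{1,2,3\}$:} $SO(m+1)$ on $\R^{m+1}$. Here $V/\F_x$ is a half-space and $\dim L_x=3-m$.
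\item \emph{Corner:} $T^2$ on $\C^2$, or $SO(2)\times SO(3)$ on $\R^2\oplus\R^3$, or the irreducible action of $SO(3)$ on $\R^5$. Here $V/\F_x$ is a wedge of angle $\pi/2$, $\pi/2$ or $\pi/3$.
\item \emph{Vertex:} $T^3$ on $\C^3$. Here $V/\F_x$ is an octant.
\item \emph{Interior tip:} $S^1$ on $\C^2$ with non-zero weights $p,q$. Here $V/\F_x$ is the cone over $\Sigma(p,q)$.
\item \emph{Boundary tip:} $SO(3)$ on $\R^3\oplus\R^3$. Here $V/\F_x$ is the cone over a hemisphere of $S^2(1/2)$.
\end{itemize}
Only the last two representations are not polar. Hence there are finitely many tips, and away from them $X$ is a Riemannian orbifold \cite{LT10}. At a face point of multiplicity one or at an interior tip, a nearby principal leaf is a circle bundle. We call its fiber the \emph{vanishing circle}.

We use two general facts on Alexandrov spaces. First, gluing copies of a space along an extremal subset of codimension one preserves a lower curvature bound. This is due to Perelman, Petrunin and W\"orner, see \cite[Section 2]{HS20}. Second, the volume of an extremal subset is bounded in terms of the dimension, the diameter and the lower curvature bound of the ambient space \cite{Fuj}.

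Call a point of an Alexandrov space \emph{small} if its space of directions is the image of $S^2(1/2)$ under a 1-Lipschitz map. All tips are small. The next lemma is due to Hsiang and Kleiner \cite{HK89} in positive curvature. In almost non-negative curvature it is due to Harvey and Searle \cite{HS20} when the spaces of directions are circle quotients of $S^3$. We need it for all small points, and we give a short proof.

\begin{lemma}\label{lem:five}
There is $\delta>0$ such that an Alexandrov space of curvature at least $-\delta$ and diameter at most $1$ has at most four small points. A space of positive curvature has at most three.
\end{lemma}

\begin{proof}
Join small points $p_i$ by shortest paths. Lift the direction from $p_i$ to $p_j$ to a point $v_{ij}\in S^2(1/2)$, so that $|v_{ij}v_{ik}|\ge\angle p_jp_ip_k$. Three points of $S^2(1/2)$ have perimeter at most $\pi$. Hence, for any four of the $p_i$, the twelve numbers $|v_{ij}v_{ik}|$ add up to at most $4\pi$. In positive curvature each of the four triangles has angle sum greater than $\pi$, which proves the second claim.

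Now consider a sequence of spaces with five small points, diameter at most $1$, and lower curvature bounds tending to $0$. Pass to a subsequence so that the $v_{ij}$ converge and $d_{12}$ is the largest of the distances $d_{ij}=|p_ip_j|$. Let $\tilde\angle$ denote Euclidean comparison angles. Then $|v_{ij}v_{ik}|\ge\tilde\angle p_jp_ip_k-o(1)$, and the twelve comparison angles of four points add up to $4\pi$. So all our inequalities are equalities in the limit. That is, $|v_{ij}v_{ik}|-\tilde\angle p_jp_ip_k\to0$, and for each $i$ any three of the four limit points $v_{ij}$ have perimeter $\pi$.

Four such points form two antipodal pairs. Indeed, the four perimeter equations show that complementary pairs have equal distance, so it suffices to find one antipodal pair. If there were none, the four points would lie on one great circle, and the center would be interior to the convex hull of each triple. This is impossible.

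Since $d_{jk}\le d_{12}$, the law of cosines gives the implication
\begin{equation}\label{eq:thin}
\tilde\angle p_jp_ip_k\to\pi/2\ \text{ and }\ d_{ij}/d_{12}\to1\quad\Longrightarrow\quad d_{ik}/d_{12}\to0 .
\end{equation}
Let $v_{1k}$ be paired with $v_{12}$, and $v_{2l}$ with $v_{21}$. By \eqref{eq:thin}, both $d_{1k}$ and $d_{2l}$ are $o(d_{12})$. In particular $k\ne l$. Let $p_m$ be the fifth point. Then $v_{1m}$ is paired with $v_{1l}$, and $v_{2m}$ with $v_{2k}$. By \eqref{eq:thin} again, $d_{1m}$ and $d_{2m}$ are $o(d_{12})$. This contradicts the triangle inequality.
\end{proof}

The following is a variant of \cite[Section 3]{HS20}.

\begin{lemma}\label{lem:three}
If $\delta>0$ is small enough, a 3-dimensional Alexandrov space $Z$ of curvature at least $-\delta$ and diameter at most $1$ does not contain three pairwise disjoint extremal subsets of codimension one.
\end{lemma}

\begin{proof}
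Otherwise glue copies of $Z$ along these subsets, following the pattern of a trivalent tree. The result has curvature at least $-\delta$, and a ball of radius $2n+1$ in it contains at least $2^n$ copies of $Z$. By volume comparison, the exponential growth rate of balls is at most $2\sqrt\delta$. Hence $2\sqrt\delta\ge\frac12\log2$.
\end{proof}

A closed simply connected manifold is rationally elliptic if and only if the Betti numbers of its loop space grow at most polynomially \cite{FHT01}. A simply connected space whose cohomology ring is that of a sphere, of a product of two spheres, of $\CP^3$, or of a closed orientable 4-manifold with $b_1=0$ and $b_2\le2$, is formal and rationally elliptic. We need a cohomological version of the double disk bundle argument of \cite{GH87}.

\begin{lemma}\label{lem:union}
Let a closed simply connected 6-manifold $M$ be the union of two compact 6-dimensional submanifolds $U$ and $V$ which meet along their common boundary $N$. Suppose that each of $U$ and $V$ has the cohomology ring of $S^2$, or of a closed orientable 4-manifold with $b_1=0$ and $b_2\le2$. Then $M$ is rationally elliptic.
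\end{lemma}

\begin{proof}
The ring $H^*(U)$ satisfies Poincar\'e duality in some dimension $6-k$ with $k\ge2$. By Lefschetz duality there is a class $\theta\in H^k(U,N)$ such that multiplication by $\theta$ is an isomorphism $H^j(U)\to H^{j+k}(U,N)$ for all $j$.

Let $P\to M$ be the path fibration, and write $P_A$ for its restriction to $A\subset M$. Since $M$ is simply connected, the Serre spectral sequences of these restrictions have constant coefficients. So multiplication by $\theta$ is also an isomorphism $H^j(P_U)\to H^{j+k}(P_U,P_N)$. By excision and the contractibility of $P$,
\[
H^j(P_U)\cong H^{j+k}(P,P_V)\cong\widetilde H^{j+k-1}(P_V).
\]
In the same way $H^j(P_V)\cong\widetilde H^{j+l-1}(P_U)$ for some $l\ge2$. Thus the Betti numbers of $P_U$ are periodic, and hence bounded.

Realizing the minimal model of $U$ gives a rational homology equivalence $U\to U_0$ to a simply connected rational space with finite-dimensional homotopy. The map from $U$ to the rationalization $M_\Q$ factors through $U_0$ up to homotopy. By comparison of Serre spectral sequences, the homotopy fiber $P_0$ of $U_0\to M_\Q$ has the homology of $P_U$. In the principal fibration $\Omega U_0\to\Omega M_\Q\to P_0$, the Betti numbers of the fiber grow polynomially and those of the base are bounded. Hence those of $\Omega M$ grow polynomially.
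\end{proof}

\section{The Structure of Leaf Spaces and Leaf Types}

From now on $M$ and $\F$ are as in Theorem~\ref{thm:main}, and $\diam(X)=1$. We will apply Lemmas~\ref{lem:five} and \ref{lem:three} only to spaces assembled from a universally bounded number of copies of $X$. Their diameters are universally bounded, so one universal $\eps$ serves for all of them.

Let $M_0$ be the union of the 3-dimensional leaves, and let $X_0=\pi(M_0)$. We write $s$ and $f$ for the numbers of interior and boundary tips, and $c$ for the number of components of $\partial X$. The first result does not use curvature. Its proof follows \cite{Lyt10} and \cite{GR15}.

\begin{proposition}\label{prop:leaves}
\begin{enumerate}
\item The orbifold $X_0$ is simply connected, and $X$ is homeomorphic to $S^3$ with $c$ open balls removed.
\item The principal leaf $L$ is orientable. It has finite fundamental group, or it is $S^1\times S^2$, or it is $T^3$.
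\item If $L\neq T^3$, then the leaf over an interior tip is $S^2$, and the space of directions there is $\Sigma(p,q)$.
\end{enumerate}
\end{proposition}

\begin{proof}
There is a homotopy fibration $L\to M_0\to BX_0$ over the classifying space of the orbifold $X_0$ \cite{Hae84}. The only strata of $M\setminus M_0$ of codimension two lie over the face points of multiplicity one, and their meridians are vanishing circles. Since $M$ is simply connected, these circles normally generate $\pi_1(M_0)$. They lie in principal leaves, so $\pi_1(BX_0)=1$. In particular $X_0$ is an orientable orbifold, and $L$ is orientable. By the list of local models, $X$ is a topological 3-manifold, possibly with boundary. It is simply connected because the leaves are connected, so (1) follows from the Poincar\'e conjecture.

The group $\pi_1(L)$ is generated by the image of $\pi_2(BX_0)$, which is central, and by finitely many vanishing circles. Each of these is the fiber of a circle bundle and so generates a normal subgroup. By Fitting's theorem, $\pi_1(L)$ is nilpotent. A closed orientable 3-manifold with infinite nilpotent fundamental group is $S^1\times S^2$, $T^3$ or a Heisenberg manifold \cite[Section 1.11]{AFW15}. In a Heisenberg group all normal cyclic subgroups are central, so in the last case $\pi_1(L)$ would be abelian. This proves (2).

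At an interior tip $x$, the structure group of the normal bundle of $L_x$ normalizes the circle. It therefore acts on $\C^2$, with a suitable complex structure, by linear or anti-linear maps, and both kinds preserve orientation. This observation also appears in \cite{GL26}. Hence $L_x$ is orientable. If $L\ne T^3$, then $\pi_1(L_x)$ is virtually cyclic. So $L_x=S^2$ and $\Gamma_x$ is trivial.
\end{proof}

By (1), the monodromy on $H^*(L)$ is trivial. In particular the sheaves $\cH^q=R^q\pi_*\Q$ are constant on $X_0$, also along the exceptional leaves.

A \emph{face} is the closure of a component of the complement of the corners and vertices in $\partial X$. Let $r$ be the number of faces. At a face point, $\Gamma_x$ is a cyclic group of rotations, because $X_0$ is orientable. If it is non-trivial, we call $x$ a \emph{cone point}. Its leaf is covered with degree $|\Gamma_x|$ by the generic leaf of the face.

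The two faces at a corner are distinct, and the holonomy there is trivial. For the last two kinds of corners the leaves are points, so the corners form circles, and these separate the boundary sphere. For the first kind, $L=T^3$ and the two vanishing circles are independent in $H_1(L)$. The claim then follows since the monodromy is trivial. All dihedral angles are at most $\pi/2$, so every union of faces is an extremal subset.

\begin{lemma}\label{lem:count}
\begin{enumerate}
\item Each face is disjoint from at most one other face. In particular $c\le2$, and $c=2$ implies $r=2$.
\item If two faces are disjoint, there are no tips.
\item If $r=0$, then $s\le4$. If $r=1$, then $f+2s\le4$. If $r=2$, then $s\le1$. If $r\ge3$, then $s=0$.
\item If $X$ has positive curvature, then any two faces meet, $s\le3$, and $s\le1$ when $r>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $F$ is disjoint from $F_1$ and $F_2$. Double $X$ along $F_1$. The two copies of $F$ and the preimage of $F_2$ are pairwise disjoint, contrary to Lemma~\ref{lem:three}. This proves (1).

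If two faces are disjoint, we can glue copies of $X$ in a chain, using the two faces alternately. A chain of ten copies contains at least five copies of any tip, so Lemma~\ref{lem:five} gives (2). An infinite chain is non-compact, which is impossible in positive curvature.

The remaining claims follow from Lemma~\ref{lem:five} after doubling along up to three faces in turn. Each doubling doubles the number of interior tips. For $SO(3)$-actions in positive curvature, the count of tips in the double appears in \cite{GL26}.
\end{proof}

Call a face \emph{spherical} if its generic leaf is $S^2$. Every boundary tip lies in a spherical face. At a cone point of a spherical face the leaf is $\RP^2$ and $\Gamma_x=\Z/2\Z$. Let $k(F)$ be the total number of cone points and tips in a spherical face $F$. Each of these points has angle $\pi$ in $F$, and the orientation of the leaves is reversed around it. For a tip this is read off from $\R^3\oplus\R^3$.

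Suppose that $\pi_1(L)$ is finite. Then corners can only be of the third kind, and the adjacent faces have generic leaf $\RP^2$. So a spherical face $F$ is a whole boundary sphere, and $k(F)$ is even. The main point of this section is the following bound.

\begin{proposition}\label{prop:k}
Let $\pi_1(L)$ be finite and let $F$ be a spherical face. Then $k(F)\le4$, and $k(F)=4$ implies $c=1$ and $s=0$. If $X$ has positive curvature, then $k(F)\le2$.
\end{proposition}

In this situation $X$ has no corners, by Lemma~\ref{lem:count}(1). Let $E$ be the closure in $X$ of the singular set of the orbifold $X_0$. It is a finite graph whose edges have cone angle at most $\pi$. It meets $\partial X$ exactly in the cone points, which have valence one and which we call the \emph{ends} of $E$. Interior tips have valence at most two, and all other vertices are trivalent. A \emph{track} is an embedded circle in $E$, or an embedded arc joining two ends in the same boundary component. There is a double cover of $X$ branched along any track. The next lemma adapts \cite[Lemma 5.2]{GW14}.

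\begin{lemma}\label{lem:cover}
Let $X'$ be obtained from $X$ by one or two successive double covers, each branched along a circle, or an arc with end points on the boundary, which consists of edges of cone angle at most $\pi$. Then $X'$ has curvature at least $-\eps$, and all points over tips are small.
\end{lemma}

\begin{proof}
If a branch curve passes through a tip with link $\Sigma(a,b)$, then $a,b\ge2$ and the new link is $\Sigma(a/2,b/2)$. This gives the second claim.

Let $Y$ be the double of $X'$. All its cone angles are at most $2\pi$, so all its links have curvature at least $1$. Let $Y_0$ be the set of points whose link is the round unit sphere. Near such a point $Y$ is an orbifold chart of $X$, so $Y_0$ is a Riemannian manifold with $\sec\ge-\eps$.

Suppose that a shortest path between points of $Y_0$ first leaves $Y_0$ at $z$. Its two directions at $z$ have distance $\pi$, so the link at $z$ is a spherical suspension. The pole given by the incoming direction is a smooth point. Hence the link is round, a contradiction. Thus $Y_0$ is a dense geodesic subspace. By Petrunin's globalization theorem \cite{Pet16}, its completion $Y$ has curvature at least $-\eps$. The same holds for the quotient $X'$ of $Y$.
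\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:k}]
Away from its cone points and tips, $F$ is a totally geodesic surface of curvature at least $-\eps$. The Gauss--Bonnet theorem gives
\[
\pi k(F)\le4\pi+\eps\operatorname{Area}(F).
\]
The area is universally bounded, so $k(F)\le4$. In positive curvature we get $\pi k(F)<4\pi$. It remains to show that $k(F)\le3$ if $c=2$ or $s\ge1$.

\emph{Case 1: $c=2$.} There are no tips. A cover branched along a track would have at least three boundary components, contrary to Lemma~\ref{lem:three}. So there are no tracks, and $E$ consists of disjoint arcs joining the two boundary spheres. Each arc which ends in $F$ has cone angle $\pi$. If there were two of them, the double cover branched along their union would be an orbifold cover of $X_0$. This contradicts Proposition~\ref{prop:leaves}(1). Hence $k(F)\le1$.

\emph{Case 2: $c=1$ and $s\ge1$.} Let $e$ be the number of ends, so that $k(F)=f+e$. There is no circle in $E$. Otherwise the cover would have two boundary components and a small point, which is excluded by the proof of Lemma~\ref{lem:count}(2). So $E$ is a forest. We make two observations.
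\begin{enumerate}[label=(\alph*)]
\item If there is no track, then $e\le s$. Indeed, the tree containing an end has a second vertex of valence one, which must then be a tip.
\item If every track contains all interior tips, then $e\le2$. By (a) we may assume that there is a track $\gamma$, since $s\le2$. Then no tip has valence one, so a third end would lie on a track, and hence in the same tree as $\gamma$. The path from that end meets $\gamma$ at a trivalent vertex. Continuing along $\gamma$ in one of the two directions gives a track which misses a tip.
\end{enumerate}
Suppose that a track contains $j$ interior tips. The double of the corresponding cover has $2f+2(2s-j)$ small points, so
\begin{equation}\label{eq:track}
j\ge f+2s-2 .
\end{equation}
By Lemma~\ref{lem:count}(3), the pair $(f,s)$ is $(2,1)$, $(1,1)$, $(0,2)$ or $(0,1)$. In the first case \eqref{eq:track} excludes all tracks, and (a) gives $e\le1$. In the second and third cases \eqref{eq:track} and (b) give $e\le2$. Each time $f+e\le3$.

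Finally let $(f,s)=(0,1)$ and suppose that $e\ge4$. By (b) some track $\gamma$ misses the tip. The cover $X'$ branched along $\gamma$ is a $\Z/2\Z$-homology ball with two interior tips. Let $E'$ be the preimage of the closure of $E\setminus\gamma$. Its edges have cone angle at most $\pi$, it has $2(e-2)\ge4$ ends, and any other vertex of valence one is a tip. Double covers of $X'$ branched along tracks of $E'$ exist, and Lemma~\ref{lem:cover} applies to them. So the argument for $(f,s)=(0,2)$ applies to $(X',E')$ and shows that there are at most two ends. This is a contradiction.
\end{proof}

\section{Leaf Spaces and the Topology of Foliated Six-Manifolds}

We first determine the Betti numbers. The Euler characteristic is the sum, over the strata of $X$, of the compactly supported Euler characteristic of the stratum times the Euler characteristic of its leaves. Poincar\'e duality gives
\begin{equation}\label{eq:b3}
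b_3=2+2b_2-\chi\ge0,
\end{equation}
where $b_i=b_i(M)$ and $\chi=\chi(M)$. Our aim is the following.

\begin{proposition}\label{prop:betti}
We have $\chi\le8$, and one of the following holds:
\begin{equation}\label{eq:goal}
b_2\le\chi/2-1,\qquad\text{or}\qquad b_2=0\ \text{ and }\ \chi\ge0.
\end{equation}
Consequently, either $b_3=0$ and $\chi=2+2b_2$, or $b_2=0$ and $b_3=2$.
\end{proposition}

The last sentence follows from \eqref{eq:b3} and \eqref{eq:goal}, because $b_3$ is even.

If $s=c=0$, then $M=M_0$ is a homotopy fibration over a simply connected rational 3-sphere. Hence $b_1(L)=b_1(M)=0$, $b_2=0$ and $\chi=0$. So we assume from now on that $s+c>0$. Then $X_0$ has the homology of a wedge of $s+c-1$ two-spheres.

Let $\iota$ be the rank of $H_2(L)\to H_2(M)$. Let $r_1$ be the number of faces of multiplicity one whose generic part has orientable preimage in $M$.

\begin{lemma}\label{lem:b2}
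$b_2\le\iota+r_1+s+c-1-b_1(L)$.
\end{lemma}

\begin{proof}
By duality $H_2(M,M_0)\cong H^4(M\setminus M_0)$, which has dimension at most $r_1$. The exact sequence of the pair and the Serre spectral sequence of $M_0\to BX_0$ give exact sequences
\begin{gather*}
H_2(M_0)\to H_2(M)\to H_2(M,M_0)\to H_1(M_0)\to0,\\
H_2(L)\to H_2(M_0)\to H_2(X_0)\xrightarrow{\ \tau\ }H_1(L)\to H_1(M_0)\to0.
\end{gather*}
Therefore $b_2\le\iota+\dim\ker\tau+r_1-(b_1(L)-\operatorname{rank}\tau)$.
\end{proof}

We will also use the following consequence of Lemma~\ref{lem:count}(1). Suppose that $c=1$ and that some face, or some pair of faces, separates the remaining faces into two non-empty families with no face of one family meeting a face of the other. Then each family consists of a single face. In particular, if a face has more than one boundary circle, then $\partial X$ consists of an annulus and two disks.

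We now prove Proposition~\ref{prop:betti} for each of the three types of leaves.

\subsection{Leaves with Finite Fundamental Group}\label{sec:finite}

Here $\iota=b_1(L)=0$. Let $B$ be a component of $\partial X$. If $B$ is not a spherical face, then all leaves over $B$ are points or projective planes. If $B$ is a spherical face, then $\cH^2|_B$ is the orientation system of the leaves, extended by zero over the $k=k(B)$ cone points and tips. For $k>0$ its cohomology is concentrated in degree one and has dimension $k-2$. So there are three possibilities.
\begin{enumerate}[label=(\roman*)]
\item $B$ is a spherical face with $k=0$. Then $\pi^{-1}(B)$ is an $S^2$-bundle over $S^2$, and $B$ contributes $4$ to $\chi$ and $1$ to $r_1$.
\item $B$ is not a spherical face, or $k=2$. Then $H^*(\pi^{-1}(B))=H^*(S^2)$, and $B$ contributes $2$ to $\chi$ and $0$ to $r_1$.
\item $k=4$. Then $B$ contributes $0$ to both $\chi$ and $r_1$.
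\end{enumerate}
If (iii) occurs, then $c=1$ and $s=0$ by Proposition~\ref{prop:k}. Hence $\chi=0$, and $b_2=0$ by Lemma~\ref{lem:b2}. Otherwise Proposition~\ref{prop:leaves}(3) and Lemma~\ref{lem:b2} give
\begin{equation}\label{eq:chi}
\chi=2(s+c+r_1),\qquad b_2\le s+c+r_1-1,\qquad r_1\le c .
\end{equation}
By Lemma~\ref{lem:count} we have $c\le2$ and $s+2c\le4$. Thus $\chi\le8$.

\subsection{Leaves Diffeomorphic to $S^1\times S^2$}\label{sec:mixed}

Now $b_1(L)=1$ and $\iota\le1$. Faces have multiplicity one or two. The corners form disjoint circles, each separating faces of different multiplicities. The faces of multiplicity one are spherical. They contain no tips, since $L\neq SO(3)$. They contain no cone points, since the orientation class of their leaves pulls back to a generator of $H^2(L)$, on which the monodromy is trivial.

If there is no face of multiplicity two, every boundary component is as in (i) above. Then \eqref{eq:chi} holds with $r_1=c$, and $\chi\le8$ as before.

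If there is a face of multiplicity two, its normal 2-sphere generates $H_2(L)$ and bounds in $M$. So $\iota=0$ and $b_2\le r_1+s+c-2$. The leaves over such a face are circles. Lemma~\ref{lem:count} leaves the following possibilities, where we list the multiplicities of the faces.
\[
\begin{array}{l|c|c|c}
\partial X& s&\chi&b_2\le\\ \hline
\text{one sphere: }2&\le2&2s&s-1\\
\text{two disks: }1,2&\le1&2s+2&s\\
\text{disk, annulus, disk: }1,2,1&0&4&1\\
\text{disk, annulus, disk: }2,1,2&0&0&0\\
\text{two spheres: }1,2&0&4&1\\
\text{two spheres: }2,2&0&0&0
\end{array}
\]
In every row \eqref{eq:goal} holds and $\chi\le4$.

\subsection{Leaves Diffeomorphic to $T^3$}\label{sec:torus}

All faces have multiplicity one. The only leaves with non-zero Euler characteristic are the points over the vertices, so $\chi$ is the number of vertices.

We claim that $\iota=0$. By the exact sequences in Lemma~\ref{lem:b2}, the space $H_1(L)$ is spanned by the vanishing circles of the faces and the image of $\tau$. The class of a small sphere around an interior tip $x$ is mapped by $\tau$ into the kernel of $H_1(L)\to H_1(L_x)$. This kernel is spanned by the vanishing circle at $x$, because $L_x$ is a torus. Since $c\le2$, these spheres span a subspace of codimension at most one in $H_2(X_0)$. Hence the vanishing circles span a subspace of dimension at least two in $H_1(L)$. It follows that $H_2(L)=\Lambda^2H_1(L)$ is spanned by tori which are unions of vanishing circles. Such a torus is homotopic in $M$ to a map into a curve, which proves the claim. Thus
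\[
b_2\le r+s+c-4 .
\]
If $c=0$, if $c=2$, or if $c=1$ and $r\le3$, then Lemma~\ref{lem:count} shows that the right side is at most $0$. So $b_2=0$, and \eqref{eq:goal} holds with $\chi\le2$.

Let $c=1$ and $r\ge4$. Then $s=0$ and all faces are disks. The corners and vertices form a connected trivalent graph with $2r-4$ vertices and $3r-6$ edges. Hence $\chi=2r-4$ and $b_2\le r-3=\chi/2-1$.

Suppose that $r\ge5$. Two faces with two common edges would separate the others, forcing $r=4$. So $\partial X$ is the boundary of a simple polyhedron. Each face has at least $r-2$ sides, by Lemma~\ref{lem:count}(1). Therefore $r(r-2)\le6r-12$, that is, $r\le6$. For $r=5$ the polyhedron is a triangular prism. For $r=6$ all faces are quadrilaterals, and it is a cube. In particular $\chi\le8$. This completes the proof of Proposition~\ref{prop:betti}.

\subsection{Rational Ellipticity}

Betti numbers alone do not imply ellipticity once $b_2\ge2$. The following observation lets us apply Lemma~\ref{lem:union} without knowing how the exceptional leaves are placed. Let $C\subset A\subset X$ be closed sets with $A\setminus C\cong Q\times(0,1]$. Suppose that all the sheaves $\cH^q$ are constant along the intervals. Since $H^*_c((0,1])=0$, the Leray spectral sequence gives $H^*_c(\pi^{-1}(A\setminus C))=0$. Hence restriction is an isomorphism
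\begin{equation}\label{eq:core}
H^*(\pi^{-1}(A))\cong H^*(\pi^{-1}(C)).
\end{equation}

\begin{proposition}\label{prop:elliptic}
$M$ is rationally elliptic.
\end{proposition}

\begin{proof}
If $b_2\le1$, Proposition~\ref{prop:betti} shows that $M$ has the cohomology ring of $S^6$, $S^3\times S^3$, $\CP^3$ or $S^2\times S^4$. So assume that $b_2\ge2$, and hence $\chi\ge6$.

\emph{Case 1: $L\ne T^3$.} By Sections~\ref{sec:finite} and \ref{sec:mixed}, formula \eqref{eq:chi} holds and each boundary component is as in (i) or (ii). Moreover, either $c=0$ and $s\in\{3,4\}$, or $c=1$ and $s\in\{1,2\}$, or $c=2$ and $s=0$. So we can choose two disjoint sets $C_1,C_2\subset X$ which together contain $X\setminus X_0$, each of one of the following kinds:
\begin{itemize}[leftmargin=2em]
\item an interior tip;
\item a tame arc joining two interior tips through principal leaves;
\item a component of $\partial X$.
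\end{itemize}
The complement of $C_1\cup C_2$ is homeomorphic to $S^2\times\R$. Cut $X$ along a middle sphere, chosen transverse to the singular set of the orbifold $X_0$. This divides $M$ into two manifolds $U$ and $V$ with common boundary. The sheaves $\cH^q$ are constant on $X_0$, so by \eqref{eq:core} these manifolds have the cohomology rings of $\pi^{-1}(C_1)$ and $\pi^{-1}(C_2)$.

The preimage of a tip is $S^2$. The preimage of an arc is the double mapping cylinder of two circle bundles $L\to S^2$. It is a closed orientable topological 4-manifold with $b_1=0$ and Euler characteristic $4$. The preimage of a boundary component is described in (i) and (ii). Thus Lemma~\ref{lem:union} applies.

\emph{Case 2: $L=T^3$.} By Section~\ref{sec:torus}, $X$ is combinatorially $F\times[0,1]$, where $F$ is a triangle or a square. Let $F_0$ and $F_1$ be the bottom and top faces. By the local models, $\pi^{-1}(F_i)$ is a closed 4-dimensional submanifold of $M$. Let $U$ be a thin tube around $\pi^{-1}(F_0)$, and let $V$ be the closure of its complement.

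The monodromy on $H^*(L)$ is trivial. So the stalk of $\cH^q$ at a point $x$ consists of the classes in $H^q(L)$ annihilated by contraction with the vanishing circles of the faces through $x$. This holds at cone points as well. Hence \eqref{eq:core} applies, and $U$ and $V$ have the cohomology rings of $\pi^{-1}(F_0)$ and $\pi^{-1}(F_1)$.

The vanishing circle of $F_i$ is non-zero in $H_1(L)$, so it orients the normal bundle of $\pi^{-1}(F_i)$. Thus this 4-manifold is orientable. Its Euler characteristic is $3$ or $4$. Its first Betti number vanishes, since $F_i$ is a disk and $\cH^1|_{F_i}$ is a subsheaf of a constant sheaf with zero stalk at the vertices. Lemma~\ref{lem:union} applies again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) follows from Propositions~\ref{prop:betti} and \ref{prop:elliptic}.

Suppose that $X$ has positive curvature. By Lemma~\ref{lem:count}(4) we have $s+2c\le3$, so \eqref{eq:chi} gives $\chi\le6$ whenever it applies. The prism and the cube have disjoint faces and do not occur. In all other cases we found $\chi\le4$. This proves (2).

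Under the hypotheses of (3) we have $s+c>0$, and Proposition~\ref{prop:k} excludes possibility (iii) of Section~\ref{sec:finite}. Hence $\chi\ge2$ by \eqref{eq:chi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:actions}]
The orbits form a singular Riemannian foliation of codimension three whose principal leaves have finite fundamental group. So (1) and (3) follow from Theorem~\ref{thm:main}, together with the fact that $\chi=0$ when there is no singular orbit. If $M/G$ has no boundary, the singular orbits are the leaves over the interior tips. Thus (2) follows from Proposition~\ref{prop:leaves}(3) and Lemma~\ref{lem:count}(3).
\end{proof}

\section{Explicit Examples of Foliations}

The first three examples show that the lists in Theorem~\ref{thm:main} cannot be shortened, and that all three types of leaves occur in positive curvature.

\begin{example}\upshape
Foliations with $\sec_M>0$ and leaves of finite fundamental group.
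\begin{enumerate}
\item There are isometric $SU(2)$-actions of cohomogeneity three on $S^6$, $\CP^3$ and $SU(3)/T^2$, see \cite{Liu}. They realize $\chi=2,4,6$.
\item Li and Petersen \cite{LP26} construct a metric of positive sectional curvature on $S^3\times S^3$ for which the projections are Riemannian submersions. The fibers of a projection form a foliation of codimension three with $\chi=0$. So the singular leaf in Theorem~\ref{thm:main}(3) is needed, although it is automatic for group actions in positive curvature.
\end{enumerate}
\end{example}

\begin{example}\upshape
Other foliations with $\sec_M>0$.
\begin{enumerate}
\item Take an isometric circle action on $S^4$ or $\CP^2$, and pull back its orbits by the Riemannian submersion $\CP^3\to S^4$ or $SU(3)/T^2\to\CP^2$. The principal leaves are $S^1\times S^2$, and no $SU(2)$-symmetry of the foliation is involved.
\item The linear actions of $T^3$ on $S^6$ and $\CP^3$ have principal leaf $T^3$.
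\end{enumerate}
\end{example}

\begin{example}\upshape
Foliations with $\sec_M\ge0$.
\begin{enumerate}
\item The diagonal action of $SO(3)$ on $S^2\times S^2\times S^2$ has $c=0$, $s=4$ and $\chi=8$. The standard action of $T^3$ on the same manifold has a cube as its orbit space.
\item The diagonal action of $SO(3)$ on $S^3\times S^3$ by conjugation has four fixed points. Its orbit space has one spherical face with $k=4$, so Proposition~\ref{prop:k} is sharp.
\end{enumerate}
\end{example}

\begin{example}\label{ex:limits}\upshape
The dimension and the codimension in Theorem~\ref{thm:main} matter. Let $N$ be the connected sum of five copies of $\CP^2$, which is not rationally elliptic.
\begin{enumerate}
\item For $n\ge7$, foliate $N\times S^{n-4}$ by the products of $N$ with the orbits of a linear action of cohomogeneity three on $S^{n-4}$. The leaf space is positively curved, but the manifold is not elliptic.
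\item In the same way, $N\times S^2$ has foliations whose leaf spaces are a round 2-sphere and an interval. So the theorem fails in codimension one and two.
\item In codimension four, the statement for products of $S^2$ with 4-manifolds would contain the Bott conjecture in dimension four. Our method does not reach this case.
\end{enumerate}
\end{example}

\end{document}
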